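\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Dih}{Dih}
\DeclareMathOperator{\Frac}{Frac}
\newcommand{\ex}[3]{#1\to #2\ (\mathrm{#3})}

\title{The Laurent Phenomenon for the Cayley Plane\\ via Cramer's Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Daisey and Ducat showed by computer that the homogeneous coordinate ring of the Cayley plane is a Laurent phenomenon algebra of finite type, with 264 seeds and 32 cluster variables. We give a short proof by hand, which also determines the exchange graph and its dihedral symmetry. The clusters come from two systems of linear equations, and no mutated exchange polynomial has to be computed.
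\end{abstract}

\section{Introduction}

\subsection{Background}

Let $\mathcal V_6=E_6/P_6\subset\mathbb P^{26}$ be the complex Cayley plane and let $\mathcal A_6$ be its homogeneous coordinate ring. A Coxeter element of $E_6$ permutes the 27 coordinates in orbits of sizes 12, 12 and 3. We regard $\mathcal A_6$ as an algebra over the subring generated by one of the two long orbits.

\paragraph{The finite type LPA.}
Lam and Pylyavskyy \cite{lp} extended cluster mutation from binomials to irreducible exchange polynomials, and called the resulting rings \emph{Laurent phenomenon algebras} (LPAs). Daisey and Ducat \cite{dd} found a seed of rank 5 for $\mathcal A_6$. Their main result \cite[Theorem~5.4]{dd} says that this seed has finite type, and lists its cluster variables, seeds and mutations. The proof runs the mutation algorithm in Sage until no new seeds appear. Each mutation involves substitutions, divisibility tests and cancellations for polynomials in 17 variables. We know of no other proof.

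\paragraph{Linear LPAs.}
In \cite{lp2}, Lam and Pylyavskyy attach an LPA to a directed graph. Its initial exchange relations form a linear system, and its noninitial cluster variables are principal minors of the matrix of that system. Daisey \cite{dai} has since proved that every LPA with a linear seed has finite type. We use neither theorem, but our sixteen words and the moves between them are the activation sequences of \cite{lp2} for the complete graph on three vertices. Our main observation is that this pattern occurs inside the equations of $\mathcal V_6$, where its conjugates account for 240 of the 264 seeds.

\paragraph{LPAs and unique factorisation.}
We learned to study irreducibility through the units of Laurent rings from work of Gei{\ss}, Leclerc and Schr\"oer \cite{gls} on cluster algebras. For LPAs, Du and Li \cite{dl} show that a seed is determined by its cluster, Fei \cite{fei} proves a starfish theorem, and Daisey \cite[Section~3]{dai} shows that cluster variables are prime in the upper algebra by working in the neighbouring Laurent rings. A criterion for recognising a seed in a factorial ring appears in \cite[Lemma~2.2]{tp}. Fei and Xue \cite{fx} construct a different finite type LPA of rank 5 by describing its clusters and their Laurent rings before checking the mutation rule. Our Proposition~\ref{prop:charts} belongs to this circle of ideas, and we prove it directly.

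\subsection{Summary of the paper}

\paragraph{Main result.}
Theorem~\ref{thm:main} is the full statement of \cite[Theorem~5.4]{dd}, with two misprints corrected. The proof has two parts. First, in a factorial ring it is enough to find a connected family of torus charts in which every variable can be exchanged, because unique factorisation then forces the exchanges to be mutations. Second, once the equations of $\mathcal V_6$ are written in terms of three $3\times3$ matrices, Cramer's rule supplies such a family.

From \cite{dd} we take only what is needed to state the theorem: the coordinates and equations of $\mathcal V_6$, the initial seed and the formulas for the variables. The results we quote are that mutation is well defined, and that $\mathcal A_6$ is a factorial ring of dimension 17.

\paragraph{Contents.}
There are two further sections.
\begin{itemize}\itemsep=0pt
\item[\S2] The definition of mutation, and a criterion for a family of charts to be the clusters of an LPA.
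\item[\S3] The matrix equations of $\mathcal V_6$, its charts, and the proof of the theorem.
\end{itemize}

\section{Laurent phenomenon algebras}\label{sec:lpa}

\subsection{Seeds and mutation}

Let $A$ be a polynomial ring over $\CC$ and let $\mathcal F$ be a field of rational functions in $n$ variables over $\Frac A$. For a finite set $\bm x\subset\mathcal F^\times$ we write $L(\bm x)=A[x^{\pm1}:x\in\bm x]$.

A \emph{seed} $S=(\bm x,\bm F)$ consists of a \emph{cluster} $\bm x=\{x_1,\dots,x_n\}$, which generates $\mathcal F$ over $\Frac A$, and irreducible polynomials $F_i\in A[x_j:j\ne i]$, none divisible by a cluster variable. For $j\neq i$, let $m_{ij}$ be the multiplicity of $F_j$ as a factor of $F_i|_{x_j\leftarrow F_j/X}$ in the Laurent ring $A[X^{\pm1},x_k^{\pm1}:k\ne j]$. Put
\[
\hat F_i=F_i\prod_{j\ne i}x_j^{-m_{ij}}.
\]

The \emph{mutation} $\mu_i$ replaces $x_i$ by $x_i'=\hat F_i/x_i$. It keeps every $F_j$ that does not involve $x_i$, including $F_i$. If $F_j$ does involve $x_i$, then $m_{ij}=0$ by \cite[Lemma~2.7]{lp}, so we can form
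\begin{equation}\label{eq:mut}
H=\hat F_i|_{x_j\leftarrow0},\qquad G=F_j|_{x_i\leftarrow H/x_i'}.
\end{equation}
To obtain the new polynomial $F_j'$, remove from $G$ all the factors it shares with $H$. Then multiply by the Laurent monomial in the new cluster variables other than $x_j$ which gives a polynomial divisible by none of them. The result is again a seed \cite[Proposition~2.15]{lp}.

As in \cite{dd}, we identify seeds whose variables and polynomials agree up to nonzero scalars. Mutation respects this identification \cite[Lemma~3.1]{lp}. The seeds reachable from $S$, joined by mutations, form the \emph{exchange graph} of $S$, and $S$ has \emph{finite type} if this graph is finite. The LPA $\mathcal A(S)$ is the intersection of the rings $L(\bm x)$ over all these seeds.

\subsection{Obtaining the LPA from charts}

Let $R$ be a unique factorisation domain containing $A$, with $\Frac R=\mathcal F$ and $R^\times=\CC^\times$. We consider its primes up to scalars. Suppose that $\bm x$ is a set of $n$ nonzero elements of $R$ with $R\subseteq L(\bm x)$. Then $\bm x$ generates $\mathcal F$, so it is algebraically independent over $A$. Hence $L(\bm x)$ is both a Laurent polynomial ring and the localisation $R[\bm x^{-1}]$. Its units are the nonzero scalar multiples of Laurent monomials in $\bm x$.

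\begin{defn}
A \emph{chart} is a set $\bm x$ of $n$ primes of $R$ such that $R\subseteq L(\bm x)$. Two charts are \emph{adjacent} if they have exactly $n-1$ elements in common. A family $\mathcal C$ of charts is \emph{closed} if, whenever $x\in\bm x\in\mathcal C$, some chart of $\mathcal C$ is adjacent to $\bm x$ and omits $x$.
\end{defn}

\begin{lem}\label{lem:prime}
Let $x_1,\dots,x_n\in R$ be nonzero, with $R\subseteq L(\{x_1,\dots,x_n\})$. If $x_2,\dots,x_n$ are primes which do not divide $x_1$, then $x_1$ is prime.
\end{lem}

\begin{proof}
Since $x_1\notin\CC$, it has a prime factor $p$. This is a unit of the Laurent ring, so $p=cx_1^{e_1}\cdots x_n^{e_n}$ with $c\in\CC^\times$. For $j\ge2$, comparing multiplicities of $x_j$ gives $e_j=0$. Thus $p=cx_1^{e_1}$, and so $e_1=1$.
\end{proof}

\begin{prop}\label{prop:charts}
Let $\mathcal C$ be a closed family of charts which is connected under adjacency. Call a seed \emph{adapted} if its cluster belongs to $\mathcal C$ and $x_i$ divides $F_i$ in $R$ for every $i$. If $S$ is adapted, then taking clusters is an isomorphism from the exchange graph of $S$ to the adjacency graph of $\mathcal C$, and $\mathcal A(S)=R$. Moreover, an adapted seed is determined by its cluster.
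\end{prop}

\begin{proof}
Let $(\bm x,\bm F)$ be any adapted seed. For each $i$, let $\bm x^i\in\mathcal C$ be any chart obtained from $\bm x$ by replacing $x_i$ with a different prime $x_i^*$.

\emph{Step 1: the factorisation of $F_i$.}
The polynomial $F_i$ is irreducible in $L(\bm x^i)$, where it factors as $x_i\cdot(F_i/x_i)$. The prime $x_i$ has not been inverted in this ring, so $F_i/x_i$ is a unit. Therefore
\[
F_i=c\,x_i\,(x_i^*)^{e}\prod_{j\ne i}x_j^{e_{ij}},\qquad c\in\CC^\times,
\]
and the exponents are nonnegative because $F_i\in R$. Now regard $x_i^*$ as a rational function of $\bm x$, and let $d$ be its order along $x_i=0$. As $F_i$ does not involve $x_i$, we get $0=1+ed$, so $e=1$. In particular $F_i$ is, up to a scalar, the numerator of the Laurent polynomial $x_ix_i^*\in L(\bm x)$. Hence the cluster determines the seed.

\emph{Step 2: the mutated cluster is $\bm x^i$.}
Fix $j\ne i$ and put $X=F_j/x_j$. By Step~1, $X$ is a scalar multiple of $x_j^*$ times a monomial in the $x_k$ with $k\ne j$. Thus $A[X^{\pm1},x_k^{\pm1}:k\ne j]=L(\bm x^j)$, and the substitution $x_j\leftarrow F_j/X$ just rewrites $F_i$ as an element of this ring. This ring is a localisation of $R$ in which $x_j$ is still prime and is associated to $F_j$. So $m_{ij}$ is the multiplicity $e_{ij}$ of $x_j$ in $F_i\in R$. It follows that $\hat F_i=cx_ix_i^*$ and $x_i'=cx_i^*$.

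\emph{Step 3: the mutated seed is adapted.}
We know that $x_i'$ divides $F_i$, and there is nothing to prove for the other unchanged polynomials. Suppose that $F_j$ involves $x_i$. Work in the local ring $R_{(x_j)}$, where $x_i'$ and all $x_k$ with $k\ne j$ are units. In the notation of \eqref{eq:mut} we have $H\equiv\hat F_i=x_ix_i'$ modulo $x_j$. Hence $H$ is a unit and $H/x_i'\equiv x_i$, which gives $G\equiv F_j\equiv0$. Passing from $G$ to $F_j'$ only multiplies by units of $R_{(x_j)}$. Therefore $x_j$ divides $F_j'$ in $R_{(x_j)}$, and so in $R$.

Thus the mutations of an adapted seed are adapted, and their clusters are exactly the adjacent charts in $\mathcal C$. Connectedness and Step~1 give the isomorphism of graphs. Finally, each prime of $R$ is omitted by some chart of $\mathcal C$, so it cannot divide the reduced denominator of an element of $\mathcal A(S)=\bigcap_{\bm x\in\mathcal C}R[\bm x^{-1}]$. Hence $\mathcal A(S)=R$.
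\end{proof}

\section{The Laurent phenomenon for $\mathcal V_6$}

\subsection{The equations of the Cayley plane}

We use the coordinates of \cite{dd}, namely $a_i,x_i$ for $i\in\ZZ/12\ZZ$ and $z_i$ for $i\in\ZZ/3\ZZ$. Let $\sigma$ add 1 to every subscript. The ring $\mathcal A_6$ is defined by the 27 images of the following equations under the powers of $\sigma$:
\begin{align*}
x_1x_6&=a_6x_3+a_1z_2+a_8x_4+a_3a_{11},\tag{a}\\
x_1x_5&=x_3z_3-a_3x_2-a_{10}x_4+a_1a_{12},\tag{b}\\
z_1z_2&=x_3x_9+x_6x_{12}+a_2a_8+a_5a_{11}.\tag{c}
\end{align*}
It is a graded domain of dimension 17, with units $\CC^\times$. It is also factorial: by a theorem of Vinberg and Popov \cite{vp}, the closure of the orbit of a highest weight vector in a fundamental representation of a simply connected semisimple group has a factorial coordinate ring. We put $R=\mathcal A_6$ and $A=\CC[a_1,\dots,a_{12}]\subset R$.

\paragraph{Three matrices.}
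Arrange the coordinates as
\[
P=\begin{pmatrix}x_3&-a_3&-a_{10}\\-a_2&x_7&-a_7\\-a_{11}&-a_6&x_{11}\end{pmatrix},\quad
Q=\begin{pmatrix}x_9&-a_8&-a_5\\-a_9&x_1&-a_{12}\\-a_4&-a_1&x_5\end{pmatrix},\quad
Z=\begin{pmatrix}z_3&x_8&x_{10}\\x_2&z_1&x_{12}\\x_4&x_6&z_2\end{pmatrix}.
\]
Writing $\#$ for the adjugate, the 27 equations become
\begin{equation}\label{eq:matrix}
PZ=Q^\#,\qquad ZQ=P^\#,\qquad QP=Z^\#.
\end{equation}
These are the classical rank one equations in the first Tits construction of the exceptional Jordan algebra (see \cite[Chapter~IX]{jac}). To check the identification, note that the first column of $PZ=Q^\#$ reads
\begin{equation}\label{eq:column}
\begin{aligned}
x_3z_3-a_3x_2-a_{10}x_4&=x_1x_5-a_1a_{12},\\
-a_2z_3+x_7x_2-a_7x_4&=a_9x_5+a_4a_{12},\\
-a_{11}z_3-a_6x_2+x_{11}x_4&=a_4x_1+a_1a_9.
\end{aligned}
\end{equation}
These equations are (b), $\sigma$(a) and $\sigma^{-2}$(a). Likewise the first column of $QP=Z^\#$ consists of (c), $\sigma^{-1}$(b) and $\sigma$(b). The remaining entries follow because $\sigma^4$ cycles the row and column indices of all three matrices, while $\sigma^6$ sends $(P,Q,Z)$ to $(Q^{\mathsf T},P^{\mathsf T},Z^{\mathsf T})$.

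\paragraph{The dihedral symmetry.}
Define reflections
\[
\rho_k\colon\quad x_i\mapsto x_{k-i},\qquad z_i\mapsto z_{k-i},\qquad a_i\mapsto a_{k+7-i}.
\]
The reflection $\rho_6$ swaps the row and column indices 2 and 3 in all three matrices, so it preserves \eqref{eq:matrix}. Hence the group $\Dih_{12}=\{\sigma^k,\rho_k\}$ of order 24 acts on $R$, preserving $A$. We call the images of an element or a set under this group its \emph{conjugates}.

\paragraph{The variables.}
Put
\begin{align*}
y_3&=x_1x_5-a_1a_{12}=x_3z_3-a_3x_2-a_{10}x_4,\\
t_1&=x_1x_4x_7x_{10}-a_3a_6a_9a_{12},\\
u_1&=\det Q=x_1x_5x_9-a_4a_5x_1-a_8a_9x_5-a_{12}a_1x_9-a_1a_5a_9-a_4a_8a_{12},
\end{align*}
and define $y_i,t_i,u_i$ by applying powers of $\sigma$. Clearly $t_i$ depends only on $i$ modulo 3. From $PP^\#=PZQ=Q^\#Q$ we get
\begin{equation}\label{eq:det}
\det P=\det Q.
\end{equation}
So $u_1$ is fixed by $\sigma^6$, as well as by $\sigma^4$ and $\rho_6$, and $u_i$ depends only on $i$ modulo 2. In each of the five families $x,y,z,t,u$, the reflection $\rho_k$ acts on subscripts by $i\mapsto k-i$.

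\begin{lem}\label{lem:points}
The $32$ elements $x_i,y_i,z_i,t_i,u_i$ are nonzero and pairwise nonproportional. None of $x_1,x_4,x_7,z_3$ divides $y_3$ or $t_1$, and none of $x_1,x_3,y_3,y_5$ divides $u_1$.
\end{lem}

\begin{proof}
In terms of matrix units, here are three solutions $(P,Q,Z)$ of \eqref{eq:matrix}:
\[
(-E_{12},\,-E_{23}-E_{32},\,E_{21}),\qquad(-E_{12}-E_{32},\,E_{23}-E_{21},\,0),\qquad(\Pi,\Pi,\Pi),
\]
where $\Pi=E_{21}+E_{32}+E_{13}$. At the first point the nonzero coordinates are $a_{12},a_1,a_3,x_2$, so $y_3$ is the only nonzero $y_i$. At the second they are $a_3,a_6,a_9,a_{12}$, so $t_1$ is the only nonzero $t_i$. At both points $x_1,x_4,x_7,z_3$ vanish.

At the third point $u_1=1$, whereas the proper principal minors $x_1,x_3,y_3,y_5$ of $P$ and $Q$ vanish. So does $u_2=\sigma^3u_1$, since it involves only the entries in positions $12$, $23$ and $31$ of the three matrices. The lemma follows, because the coordinates are linearly independent and $y_i,u_i,t_i$ have degrees $2,3,4$.
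\end{proof}

\subsection{Finding the clusters}

A \emph{word} is a sequence $w=i_1\cdots i_s$ of distinct letters from $\{1,2,3\}$. There are sixteen words, including the empty word. Let $\Delta_w$ be the principal minor of $P$ on the letters of $w$, with $\Delta_\varnothing=1$, and let $v$ be the first column of $Z$. Explicitly,
\begin{gather*}
(v_1,v_2,v_3)=(z_3,x_2,x_4),\qquad(\Delta_1,\Delta_2,\Delta_3)=(x_3,x_7,x_{11}),\\
(\Delta_{12},\Delta_{13},\Delta_{23})=(y_5,y_1,y_9),\qquad\Delta_{123}=u_1.
\end{gather*}

\begin{defn}\label{def:C}
Let $\mathcal C$ be the family of all conjugates of the five-element sets
\[
[w]=\{x_1,y_3\}\cup\{\Delta_{i_1},\Delta_{i_1i_2},\dots,\Delta_{i_1\cdots i_s}\}\cup\{v_j:j\notin w\}
\qquad\text{and}\qquad
T=\{x_1,x_4,x_7,z_3,t_1\}.
\]
\end{defn}

\begin{prop}\label{prop:cramer}
Every member of $\mathcal C$ is a chart.
\end{prop}

\begin{proof}
We first show that $L=L([w])$ contains all 27 coordinates. It contains $x_5=(y_3+a_1a_{12})/x_1$, and hence every entry of $Q$ except possibly $x_9$. So the right-hand side of the system \eqref{eq:column}, which we write as $Pv=b$, lies in $L^3$. We now solve for the other coordinates in turn.
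\begin{enumerate}\itemsep=0pt
\item[(1)] The minor $\Delta_{i_1\cdots i_k}$ equals $P_{i_ki_k}\Delta_{i_1\cdots i_{k-1}}$ plus a polynomial over $A$ in the diagonal entries indexed by $i_1,\dots,i_{k-1}$. By induction, $P_{ii}\in L$ for $i\in w$.
\item[(2)] The rows of $Pv=b$ indexed by $w$ form a linear system for the $v_i$ with $i\in w$. Its determinant is the unit $\Delta_w$, so $v\in L^3$ by Cramer's rule.
\item[(3)] For $j\notin w$, the coefficient of $P_{jj}$ in row $j$ is the unit $v_j$. So all entries of $P$ lie in $L$.
\item[(4)] The coefficient of $x_9$ in \eqref{eq:det} is the unit $y_3$. So all entries of $Q$ lie in $L$.
\item[(5)] The last two columns of $ZQ=P^\#$ give a linear system for the last two entries of each row of $Z$. Its determinant is $y_3$, so all entries of $Z$ lie in $L$.
\end{enumerate}

Next let $L=L(T)$. The definition of $t_1$ shows that $x_{10}\in L$. Four of the equations of type (a) are
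\[
x_{i+5}x_i-a_{i+7}x_{i+3}=a_{i+5}x_{i+2}+a_iz_3+a_{i+2}a_{i+10},\qquad i=2,5,8,11.
\]
They form a linear system over $L$ for $x_2,x_5,x_8,x_{11}$, with determinant $x_7x_{10}x_1x_4-a_9a_{12}a_3a_6=t_1$. So these four coordinates lie in $L$. Dividing the equations $\sigma^{3k}$(b), $\sigma$(c) and $\sigma^2$(c) by $z_3$ gives the remaining ones, $x_3,x_6,x_9,x_{12},z_2,z_1$.

In each case the five elements and the twelve $a_i$ generate a field of transcendence degree 17. So $A$ is a polynomial ring, and we are in the setting of Section~\ref{sec:lpa} with $n=5$.

It remains to check primality. The $x_i$ and $z_i$ are prime because they have degree one. Lemmas~\ref{lem:prime} and~\ref{lem:points}, applied to $[2]=\{x_1,x_4,x_7,z_3,y_3\}$ and to $T$, show that $y_3$ and $t_1$ are prime, and hence so are their conjugates. The same lemmas applied to $[123]=\{x_1,x_3,y_3,y_5,u_1\}$ then deal with $u_1$ and $u_2$.
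\end{proof}

\paragraph{Symmetries between the charts.}
Call a pair $(x_{i\pm2},y_i)$ a \emph{flag}. The group $\Dih_{12}$ permutes the 24 flags simply transitively. If $w$ has length at most one, then $(x_1,y_3)$ is the only flag in $[w]$. If $w$ begins with two letters $ij$, there is exactly one more, namely $(\Delta_i,\Delta_{ij})$. Let $g_w$ be the symmetry which takes this second flag to $(x_1,y_3)$. Writing $k$ for the third letter, we have
\[
\begin{array}{c|cccccc}
ij&13&21&23&32&12&31\\\hline
(\Delta_i,\Delta_{ij})&(x_3,y_1)&(x_7,y_5)&(x_7,y_9)&(x_{11},y_9)&(x_3,y_5)&(x_{11},y_1)\\
v_k&x_2&x_4&z_3&z_3&x_4&x_2\\
g_w&\rho_4&\rho_8&\sigma^6&\rho_0&\sigma^{-2}&\sigma^2
\end{array}
\]
The fifth element of $[w]$ is $v_k$ or $u_1$, and every $g_w$ fixes $u_1$. In the first four columns $g_w$ swaps the two flags and fixes $v_k$. Also $\sigma^{-2}$ takes $(x_1,y_3,x_4)$ to $(x_{11},y_1,x_2)$. Therefore
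\begin{equation}\label{eq:swap}
g_w[w]=[\bar w],
\end{equation}
where $w\mapsto\bar w$ swaps $12\leftrightarrow31$ and $123\leftrightarrow312$, and fixes the other eight words of length at least two.

\begin{prop}\label{prop:closed}
The family $\mathcal C$ is closed and connected.
\end{prop}

\begin{proof}
By symmetry, closedness only requires us to exchange each element of $[w]$ and of $T$.
\begin{enumerate}\itemsep=0pt
\item[(1)] To exchange $v_j$ in $[w]$, append $j$ to $w$. To exchange $\Delta_w$, delete the last letter. To exchange an earlier minor $\Delta_{i_1\cdots i_k}$, transpose $i_k$ and $i_{k+1}$.
\item[(2)] Let $w'$ be $w$ with the letters 2 and 3 interchanged. Then $\rho_6[w']$ is $[w]$ with $x_5$ in place of $x_1$.
\item[(3)] If $w$ has length at least two, then $g_w$ takes $y_3$ to a minor of $P$ in $[\bar w]$. Exchange this minor by (1) and apply $g_w^{-1}$. For the four shorter words, $y_3$ is exchanged as follows:
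\[
\begin{array}{c|c|c|c}
w&[w]\setminus\{y_3\}&\text{new element}&\text{new chart}\\\hline
\varnothing&x_1,x_2,x_4,z_3&y_{12}&\rho_3[3]\\
1&x_1,x_2,x_3,x_4&y_2&\rho_5[1]\\
2&x_1,x_4,x_7,z_3&t_1&T\\
3&x_1,x_2,x_{11},z_3&y_{12}&\rho_3[\varnothing]
\end{array}
\]
\item[(4)] In $T$, a suitable power of $\sigma^3$ replaces any one of $x_1,x_4,x_7$ by $x_{10}$, and $\rho_8$ replaces $z_3$ by $z_2$. Replacing $t_1$ by $y_3$ gives $[2]$.
\end{enumerate}
By (1) and (4), the charts $[w]$ and $T$ lie in a single connected component. The reflections $\rho_5$ and $\rho_6$ preserve this component, since both take $[1]$ to an adjacent chart. They generate $\Dih_{12}$, so the component is all of $\mathcal C$.
\end{proof}

\subsection{The initial seed}

The initial seed of Daisey and Ducat has cluster $[1]$ and exchange polynomials
\begin{equation}\label{eq:seed}
\begin{aligned}
F_{x_1}&=y_3+a_{12}a_1,\\
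F_{x_2}&=a_2x_1(y_3+a_{10}x_4)+a_9x_3(y_3+a_1a_{12})+x_1x_3(a_7x_4+a_4a_{12}),\\
F_{x_3}&=y_3+a_3x_2+a_{10}x_4,\\
F_{x_4}&=a_{11}(y_3+a_3x_2)+x_3(a_4x_1+a_6x_2+a_1a_9),\\
F_{y_3}&=x_1x_4(a_5x_2+a_7x_3+a_2a_{10})+a_{12}x_3(a_4x_1+a_1a_9)\\
&\qquad+a_{12}x_2(a_6x_3+a_8x_4+a_3a_{11}).
\end{aligned}
\end{equation}

\begin{prop}\label{prop:seed}
These data form an adapted seed $S$.
\end{prop}

\begin{proof}
Each polynomial has degree one, with a monomial as leading coefficient, in one of the variables $y_3$ and $a_7$. None is divisible by any of the 17 variables. So all five are irreducible, and $S$ is a seed. From \eqref{eq:column} we get $F_{x_1}=x_1x_5$, $F_{x_3}=x_3z_3$ and
\begin{align*}
F_{x_2}&=a_2x_1(x_3z_3-a_3x_2)+x_1x_3(x_2x_7-a_2z_3)=x_1x_2y_5,\\
F_{x_4}&=a_{11}(x_3z_3-a_{10}x_4)+x_3(x_4x_{11}-a_{11}z_3)=x_4y_1.
\end{align*}
Applying $\rho_4$ to the identity $x_4y_1=F_{x_4}$ gives
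\[
x_{12}y_3=a_{12}(y_1+a_8x_2)+x_1(a_7x_3+a_5x_2+a_2a_{10}).
\]
Together these two identities yield
\[
F_{y_3}=x_4(x_{12}y_3-a_{12}y_1)+a_{12}(x_4y_1-a_{11}y_3)=y_2y_3.\qedhere
\]
\end{proof}

\subsection{Summary of the LPA structure}

\begin{thm}[Daisey--Ducat]\label{thm:main}
The seed $S$ of \eqref{eq:seed} generates an LPA structure of finite type on $\mathcal A_6$, with $264$ seeds and the $32$ cluster variables
\[
x_1,\dots,x_{12},\qquad z_1,z_2,z_3,\qquad y_1,\dots,y_{12},\qquad t_1,t_2,t_3,\qquad u_1,u_2.
\]
The group $\Dih_{12}$ acts on the exchange graph with $15$ orbits of seeds, seven of length $24$ and eight of length $12$. The mutations, and hence the quotient graph, are given by Table~\ref{tab:seeds}.
\end{thm}

\begin{proof}
Propositions~\ref{prop:cramer}, \ref{prop:closed} and~\ref{prop:seed} verify the hypotheses of Proposition~\ref{prop:charts}. So $\mathcal A(S)=\mathcal A_6$, and the exchange graph is the adjacency graph of $\mathcal C$. The group $\Dih_{12}$ acts on it because it takes adapted seeds to adapted seeds. The cluster variables are the elements occurring in $\mathcal C$, which are the 32 elements of Lemma~\ref{lem:points}. In particular they generate $\mathcal A_6$ over $A$.

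To count the seeds, suppose that $g[w]=[w']$ for some words $w,w'$. Then $g$ takes a flag of $[w]$ to $(x_1,y_3)$, so $g=1$ or $g=g_w$. By \eqref{eq:swap}, the eight words of length at least two with $\bar w=w$ give eight orbits of length 12. The others give six orbits of length 24, represented by $\varnothing,1,2,3,12,123$.

The chart $T$ contains no $y_i$, so it lies in a further orbit. The only nontrivial symmetry preserving $\{x_1,x_4,x_7\}$ is $\rho_8$, which moves $z_3$, so this orbit has length 24. The total is $8\cdot12+7\cdot24=264$. Finally, Table~\ref{tab:seeds} records the exchanges (1)--(4) in the proof of Proposition~\ref{prop:closed}.
\end{proof}

\begin{table}[ht]
\centering\footnotesize
\renewcommand{\arraystretch}{1.2}\setlength{\arraycolsep}{4pt}
$\begin{array}{|c|c|c|lllll|c|}\hline
\text{orbit}&\text{cluster}&\text{length}&\multicolumn{5}{c|}{\text{mutations}}&g\\\hline
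\mathrm A&[1]&24&\ex{x_1}{x_5}{A}&\ex{y_3}{y_2}{A}&\ex{x_3}{z_3}{B}&\ex{x_2}{y_5}{C}&\ex{x_4}{y_1}{D}&\rho_5\\
\mathrm B&[\varnothing]&24&\ex{x_1}{x_5}{B}&\ex{y_3}{y_{12}}{F}&\ex{z_3}{x_3}{A}&\ex{x_2}{x_7}{E}&\ex{x_4}{x_{11}}{F}&1\\
\mathrm C&[12]&24&\ex{x_1}{x_5}{D}&\ex{y_3}{z_2}{F}&\ex{x_3}{x_7}{G}&\ex{y_5}{x_2}{A}&\ex{x_4}{u_1}{H}&\rho_5\\
\mathrm D&[13]&12&\ex{x_1}{x_5}{C}&\ex{y_3}{x_{12}}{A}&\ex{x_3}{x_{11}}{C}&\ex{y_1}{x_4}{A}&\ex{x_2}{u_1}{I}&1\\
\mathrm E&[2]&24&\ex{x_1}{x_5}{F}&\ex{y_3}{t_1}{J}&\ex{x_7}{x_2}{B}&\ex{z_3}{y_5}{G}&\ex{x_4}{y_9}{K}&1\\
\mathrm F&[3]&24&\ex{x_1}{x_5}{E}&\ex{y_3}{y_{12}}{B}&\ex{x_{11}}{x_4}{B}&\ex{z_3}{y_1}{C}&\ex{x_2}{y_9}{L}&\rho_3\\
\mathrm G&[21]&12&\ex{x_1}{x_5}{C}&\ex{y_3}{z_2}{E}&\ex{x_7}{x_3}{C}&\ex{y_5}{z_3}{E}&\ex{x_4}{u_1}{N}&1\\
\mathrm H&[123]&24&\ex{x_1}{x_5}{I}&\ex{y_3}{y_{11}}{M}&\ex{x_3}{x_7}{N}&\ex{y_5}{y_1}{I}&\ex{u_1}{x_4}{C}&1\\
\mathrm I&[132]&12&\ex{x_1}{x_5}{H}&\ex{y_3}{y_{11}}{H}&\ex{x_3}{x_{11}}{H}&\ex{y_1}{y_5}{H}&\ex{u_1}{x_2}{D}&1\\
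\mathrm J&T&24&\ex{x_1}{x_{10}}{J}&\ex{t_1}{y_3}{E}&\ex{x_7}{x_{10}}{J}&\ex{z_3}{z_2}{J}&\ex{x_4}{x_{10}}{J}&\rho_8\\
\mathrm K&[23]&12&\ex{x_1}{x_5}{L}&\ex{y_3}{x_{10}}{E}&\ex{x_7}{x_{11}}{L}&\ex{y_9}{x_4}{E}&\ex{z_3}{u_1}{O}&\rho_8\\
\mathrm L&[32]&12&\ex{x_1}{x_5}{K}&\ex{y_3}{x_{10}}{F}&\ex{x_{11}}{x_7}{K}&\ex{y_9}{x_2}{F}&\ex{z_3}{u_1}{M}&\sigma^2\\
\mathrm M&[321]&12&\ex{x_1}{x_5}{O}&\ex{y_3}{y_{11}}{H}&\ex{x_{11}}{x_7}{O}&\ex{y_9}{y_1}{H}&\ex{u_1}{z_3}{L}&\sigma^2\\
\mathrm N&[213]&12&\ex{x_1}{x_5}{H}&\ex{y_3}{y_{11}}{O}&\ex{x_7}{x_3}{H}&\ex{y_5}{y_9}{O}&\ex{u_1}{x_4}{G}&1\\
\mathrm O&[231]&12&\ex{x_1}{x_5}{M}&\ex{y_3}{y_{11}}{N}&\ex{x_7}{x_{11}}{M}&\ex{y_9}{y_5}{N}&\ex{u_1}{z_3}{K}&\rho_8\\\hline
\end{array}$
\caption{The orbits of seeds, labelled as in \cite[Table~3]{dd}. An entry $p\to q$ (X) means that mutation at $p$ produces $q$ and leads to orbit X. Joining each orbit to those in its row gives the quotient graph of \cite[Figure~6]{dd}. The symmetry $g$ takes our representative to the one chosen in \cite{dd}.}\label{tab:seeds}
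\end{table}

\paragraph{A final remark.}
Table~\ref{tab:seeds} corrects two misprints in \cite{dd}. The statement there names the orbits of length 24 as A--G, but with the labels of its table they are A, B, C, E, F, H and J. Also, in entry K of that table the mutation at $z_2$ should produce $u_1$ rather than $u_2$, as the reverse mutation in entry O confirms.

\end{document}
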